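\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,bbm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\epf}{\hfill\rule{2mm}{3mm}\vskip10pt}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\soc}{\mathrm{soc}\,}

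\begin{document}
\title[Webb's theorem for Hopf algebras]{Webb's Theorem for All Finite Dimensional Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G70, 16T05, 18M05}
\keywords{Almost split sequence, tree class, Hopf algebra, finite tensor category, stable category, Dickson polynomial}

\begin{abstract}
Let $H$ be a finite dimensional Hopf algebra over an algebraically closed field of any characteristic. We prove that the tree class of each component of the stable Auslander-Reiten quiver of $H$ is a Dynkin diagram, a Euclidean diagram, or one of $A_\infty$, $A_\infty^\infty$ and $D_\infty$. For group algebras this is a theorem of Webb. Its extensions to Hopf algebras have so far required finitely generated cohomology or finite complexity, and we assume neither. The result holds more generally for exact module categories over finite tensor categories, and for braided tensor categories of moderate growth with enough projectives. As a consequence, the heart of an indecomposable projective $H$-module has at most four indecomposable summands. Finally, we show that every tree in the list is realized by an exact module category.
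\end{abstract}

\maketitle

\section{\bf Introduction}

By a theorem of Riedtmann \cite{Ri}, each component of the stable Auslander-Reiten quiver of a finite dimensional algebra is a quotient of a translation quiver $\ZZ T$, where $T$ is a tree, called the tree class of the component. Wild trees do occur for self-injective algebras \cite{EKS}. Webb \cite{We} discovered that they never occur for group algebras of finite groups, and this has become a basic tool in the study of blocks. In \cite{EHSST}, Webb's theorem was extended to self-injective algebras satisfying a finite generation condition on cohomology. By \cite{FS}, this covers the cocommutative Hopf algebras. Kerner and Zacharia \cite{KZ} weakened the hypothesis to the finiteness of complexity. Frobenius-Lusztig kernels were treated in \cite{Ku}, quantum complete intersections in \cite{BE}, and $G_rT$-modules in \cite{Fa}. For an arbitrary finite dimensional Hopf algebra, Webb's theorem would follow from the conjecture of Etingof and Ostrik \cite{EO} that the cohomology is finitely generated. This conjecture has been verified for large families, see e.g. \cite{AAPW}, but it is open in general \cite{Ber}. To the best of our knowledge, no restriction on the tree classes of a general Hopf algebra has been available.

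We prove here that Webb's theorem holds for every finite dimensional Hopf algebra, in every characteristic and with no assumption on cohomology. Namely, each tree class belongs to the list
\begin{equation}\label{list}
A_n,\ D_n,\ E_6,\ E_7,\ E_8;\qquad
\widetilde A_{12},\ \widetilde D_n,\ \widetilde E_6,\ \widetilde E_7,\ \widetilde E_8;\qquad
A_\infty,\ A_\infty^\infty,\ D_\infty,
\end{equation}
where $\widetilde A_{12}$ consists of two vertices joined by an edge of multiplicity two (Theorem \ref{main}). The theorem is proved for all exact module categories over finite tensor categories. Hence it applies also to quasi-Hopf algebras, to coideal subalgebras, and to finite dimensional Nichols algebras over finite groups. It holds as well for braided tensor categories of moderate growth with enough projectives, which may have infinitely many simple objects.

Our argument has a parallel in the work of Wang, Li and Zhang \cite{WLZ} on pointed Hopf algebras of rank one. They obtain all almost split sequences by tensoring, on either side, with the one ending in the trivial module. So the Auslander-Reiten translate is the tensor product with a single object that commutes with every module, and the middle terms obey the recursion of the Dickson polynomials. For other Hopf algebras the tensored sequence is often split, see \cite{AC, GMS}. We shall see that both consequences nevertheless survive in a weaker form, and that together they exclude wild trees.

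In Section 2, we show that a power of the Auslander-Reiten translate is the tensor product with a stably invertible object of a braided category. In the finite case this category is the Drinfeld center, whose use in cohomology goes back at least to \cite{NP}.

In Section 3, we recover the Dickson recursion as an inequality for the radical layers of a component. A wild tree then forces these layers to grow exponentially. The argument is modelled on Vinberg's form \cite{Vi} of the Golod-Shafarevich inequality, and on the study of radical layers by Igusa and Todorov \cite{IT}.

In Section 4, we use the braiding to reorder products of morphisms. This shows that the same layers grow subexponentially, and the main theorem follows. The idea of bounding the span of the $N!$ reorderings of a product is due to Regev \cite{Re}. Lifts of permutations to braids were combined with moderate growth, for another purpose, by Etingof and Penneys \cite{EP}.

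In Section 5, we realize every tree of (\ref{list}), so that the list cannot be shortened for exact module categories.

The ground field $\kk$ is algebraically closed, and its characteristic is arbitrary until Section 5. Modules are finite dimensional, and $\ell(U)$ is the length of an object $U$. We follow \cite{EGNO} for tensor categories and their duals, and suppress associativity constraints. Module categories over finite tensor categories are assumed to be finite. Our references for Auslander-Reiten theory are \cite{ARS} and \cite[Chapter 4]{Be}.

\section{\bf Auslander-Reiten translates and tensor products}

In this section, we describe the categories to be studied and express their Auslander-Reiten translates as tensor products. A module category $\cM$ over a finite tensor category $\cC$ is \emph{exact} if $Q\otimes M$ is projective for every projective $Q\in\cC$ and every $M\in\cM$. A tensor category has \emph{moderate growth} if $\ell(U^{\otimes N})$ is bounded by an exponential function of $N$, for each object $U$. Finite tensor categories have moderate growth, since $\ell(U^{\otimes N})\leq\mathrm{FPdim}(U)^N$.

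From now on, $\cM$ is a non-semisimple category of one of the following two types:
\begin{enumerate}
\item[(I)] an exact module category over a finite tensor category $\cC$;
\item[(II)] a braided tensor category of moderate growth with enough projectives.
\end{enumerate}
The main example of type (I) is $\cM=\cC=H$-mod, for a finite dimensional Hopf or quasi-Hopf algebra $H$. An example of type (II) is the category of finite dimensional comodules over a coquasitriangular Hopf algebra with a non-zero integral.

In both cases, $\cM$ has enough projectives and injectives, and these coincide \cite[Sections 6.1 and 7.6]{EGNO}. So $\cM$ is the module category of a self-injective algebra in case (I), and of a self-injective locally bounded category in case (II). In particular, it has almost split sequences \cite{ARS, BG}. The Nakayama functor $\nu$ is the exact autoequivalence of $\cM$ determined by natural isomorphisms
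$$\Hom(W,\nu P)\cong\Hom(P,W)^\vee,\quad\textrm{for}\ P\ \textrm{projective},$$
where $\vee$ denotes the linear dual. The syzygy functor $\Omega$ and the Auslander-Reiten translate $\tau\cong\Omega^2\nu$ are autoequivalences of the stable category $\underline{\cM}$.

The next lemma is well known, see \cite{FSS}. We include the short proof.

\begin{lem}\label{nak}
Let $\cE$ be a multitensor category with enough projectives, and let $D=\nu(\one)$. Then $D$ is invertible, and $\nu(U)\cong D\otimes U^{**}\cong{}^{**}U\otimes D$ for all $U\in\cE$.
\end{lem}
\pf If $P$ is projective, then so is $P\otimes U$. We have natural isomorphisms
\begin{align*}
\Hom(W,\nu(P\otimes U))&\cong\Hom(P\otimes U,W)^\vee\cong\Hom(P,W\otimes U^*)^\vee\\
&\cong\Hom(W\otimes U^*,\nu P)\cong\Hom(W,\nu P\otimes U^{**}).
\end{align*}
Hence $\nu(P\otimes U)\cong\nu P\otimes U^{**}$, naturally in $P$. Applying this to a projective presentation of $\one$, we get $\nu(U)\cong D\otimes U^{**}$. The other isomorphism is proved symmetrically. Since $\nu$ is an equivalence, there is an object $U$ with $\nu(U)\cong\one$. Thus $D$ has both a left and a right inverse. \epf

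For a Hopf algebra of rank one, $\tau$ itself is the tensor product with a one dimensional module \cite[Propositions 3.1 and 3.3]{WLZ}. The following is the general form of this fact.

\begin{prop}\label{action}
The category $\cM$ is a module category over a braided tensor category $\cB$ of moderate growth with enough projectives, in such a way that:
\begin{enumerate}
\item[(1)] If $U\in\cB$ or $M\in\cM$ is projective, then $U\otimes M$ is projective. Hence the braided category $\underline{\cB}$ acts on $\underline{\cM}$.
\item[(2)] For each $M\in\cM$, there are an object $A\in\cB$ and a morphism $e:A\otimes M\to M$ such that
$$\Hom_{\cB}(U,A)\to\Hom_{\cM}(U\otimes M,M),\quad f\mapsto e\circ(f\otimes\id),$$
is bijective for all $U\in\cB$.
\item[(3)] There are an integer $r\geq1$ and an invertible object $X$ of $\underline{\cB}$ such that $\tau^rY\cong X\otimes Y$ in $\underline{\cM}$, for all $Y$.
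\end{enumerate}
\end{prop}
\pf In case (II), we take $\cB=\cM$. Then (1) is standard, and (2) holds with $A=M\otimes M^*$.

In case (I), we take for $\cB$ the Drinfeld center of $\cC$, acting through the forgetful functor. The center is a finite tensor category, the forgetful functor is surjective, and surjective tensor functors preserve projectives, see \cite[Sections 6.1 and 7.13]{EGNO}. So $U\otimes M$ is projective if $U$ is. It is also projective if $M$ is, because $U\otimes-$ has an exact right adjoint. The functor $U\mapsto\Hom(U\otimes M,M)$ is left exact, hence representable as $\cB$ is finite. This proves (1) and (2).

For (3), choose an exact sequence
$$0\to K\to Q\to\one\to0$$
in $\cB$ with $Q$ projective. Tensoring it with an object $Y$ of $\cM$ or of $\cB$, we see that $\Omega Y\cong K\otimes Y$ stably. Since $\Omega$ is an autoequivalence of $\underline{\cB}$, the object $K$ is invertible in $\underline{\cB}$.

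In case (II), the Drinfeld isomorphism gives $Y^{**}\cong Y$. By Lemma \ref{nak}, we may take $r=1$ and $X=K\otimes K\otimes D$.

In case (I), let $\cE$ be the category of right exact $\cC$-module endofunctors of $\cC\oplus\cM$. This is a finite multitensor category \cite[Sections 7.11 and 7.12]{EGNO}. As an abelian category, it has the direct summand $\mathrm{Fun}_{\cC}(\cC,\cM)\cong\cM$. By Lemma \ref{nak},
$$\nu^2(U)\cong D\otimes({}^{**}U\otimes D)^{**}\cong D\otimes U\otimes D^{**},\quad\textrm{for}\ U\in\cE.$$
The invertible objects of $\cE$ are semisimple of length $\ell(\one)$, so their isomorphism classes form a finite group. If $m$ is its order, then $\nu^{2m}(U)\cong U$ for all $U\in\cE$, and in particular for all $U\in\cM$. Since $\nu$ commutes with $\Omega$, we get $\tau^{2m}Y\cong\Omega^{4m}Y$. So we may take $r=2m$ and $X=K^{\otimes4m}$. \epf

The unit object of $\cB$ is not projective, for otherwise $\cM$ would be semisimple. Hence its stable endomorphism ring is $\kk$, and we have the following:
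\begin{equation}\label{scalar}
\begin{gathered}
\textrm{any two isomorphisms between given invertible objects of}\ \underline{\cB}\\
\textrm{differ by a non-zero scalar.}
\end{gathered}
\end{equation}

\section{\bf Radical layers and Dickson polynomials}

In this section, we bound the radical layers of a component from below. The tensor product plays no role here. Fix a component $\Theta$ of the stable Auslander-Reiten quiver of $\cM$, and let $\cO\subseteq\Theta$ be a union of finitely many $\tau$-orbits, with representatives $Y_1,\cdots,Y_s$. We write
\begin{equation}\label{ar}
0\to\tau Y\xrightarrow{f}E(Y)\xrightarrow{g}Y\to0
\end{equation}
for the almost split sequence ending in $Y\in\Theta$. Let $a_{ij}$ be the number of indecomposable summands of $E(Y_i)$, counted with multiplicity, that lie in the orbit of $Y_j$. Denote by $\lambda(\cO)$ the spectral radius of the matrix $(a_{ij})$.

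Let $I$ be the ideal of $\underline{\cM}$ consisting of the morphisms that factor through an object with no indecomposable summand in $\cO$, and set
$$\cA=\underline{\cM}/I.$$
This is a Krull-Schmidt category whose indecomposable objects are those of $\cO$. Its radical $J$ is the image of the radical of $\underline{\cM}$. We put $J^0=\cA$ and define
$$c_n(W)=\sum_{U\in\cO}\dim\,\cA(U,W)/J^n(U,W),\quad\textrm{for}\ W\in\cA,\ n\geq0.$$
The function $c_n$ is additive on direct sums, and vanishes on the indecomposable objects outside $\cO$. Since $\tau$ induces an autoequivalence of $\cA$, we have $c_n(\tau W)=c_n(W)$. Moreover, $c_0=0$, and $c_1(Y)=1$ for $Y\in\cO$.

\begin{lem}\label{rec}
The numbers $c_n(Y_i)$ are finite, and for $n\geq2$,
$$c_n(Y_i)\geq1+\sum_{j=1}^sa_{ij}c_{n-1}(Y_j)-c_{n-2}(Y_i).$$
\end{lem}
\pf Write $Y=Y_i$ and $E=E(Y)$, and let $U\in\cO$. The sequence (\ref{ar}) gives an exact sequence
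$$\sHom(U,\tau Y)\to\sHom(U,E)\to\sHom(U,Y),$$
in which the image of the second map is the space of radical morphisms. A morphism to $Y$ from an object with no summand in $\cO$ is radical, so it factors through $g$. Hence $I(U,Y)=g\circ I(U,E)$. It follows that
$$\cA(U,\tau Y)\xrightarrow{f}\cA(U,E)\xrightarrow{g}J(U,Y)\to0$$
is exact. The last factor of a product of $n$ radical morphisms ending in $Y$ factors through $g$. Thus $J^n(U,Y)=g\circ J^{n-1}(U,E)$. Since $f$ is radical, we obtain an exact sequence
$$\frac{\cA(U,\tau Y)}{J^{n-2}(U,\tau Y)}\to\frac{\cA(U,E)}{J^{n-1}(U,E)}\to\frac{J(U,Y)}{J^n(U,Y)}\to0.$$
Summing the dimensions over $U\in\cO$, we find that
$$c_{n-1}(E)\geq c_n(Y)-1\geq c_{n-1}(E)-c_{n-2}(\tau Y).$$
Now $c_{n-1}(E)=\sum_ja_{ij}c_{n-1}(Y_j)$. The first inequality gives the finiteness by induction on $n$, and the second is the one required. \epf

Let $F_n(z)$ be the Dickson polynomials of the second kind, defined by
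$$F_0(z)=0,\quad F_1(z)=1,\quad F_n(z)=zF_{n-1}(z)-F_{n-2}(z).$$
They are the polynomials $F_n(1,z)$ of \cite[Section 4]{WLZ}. Note that
$$F_n(q+q^{-1})=q^{n-1}+q^{n-3}+\cdots+q^{1-n}.$$

\begin{prop}\label{lower}
Suppose that $\lambda=\lambda(\cO)\geq2$, and write $\lambda=q+q^{-1}$ with $q\geq1$. Then
$$\sum_{i=1}^sc_n(Y_i)\geq F_n(\lambda)\geq q^{n-1},\quad\textrm{for all}\ n\geq1.$$
\end{prop}
\pf By the Perron-Frobenius theorem, there are real numbers $v_i\geq0$ such that $\sum_iv_i=1$ and $\sum_iv_ia_{ij}=\lambda v_j$ for all $j$. Put $u_n=\sum_iv_ic_n(Y_i)$. Then $u_0=0$ and $u_1=1$. Lemma \ref{rec} gives $u_n\geq\lambda u_{n-1}-u_{n-2}$, that is,
$$u_n-qu_{n-1}\geq q^{-1}(u_{n-1}-qu_{n-2}),\quad\textrm{for}\ n\geq2.$$
Hence $u_n\geq qu_{n-1}+q^{1-n}$ for $n\geq1$. Since $F_n(\lambda)=qF_{n-1}(\lambda)+q^{1-n}$, induction yields $u_n\geq F_n(\lambda)$. Finally, $\sum_ic_n(Y_i)\geq u_n$. \epf

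\section{\bf Tree classes of stable components}

In this section, we bound the numbers $c_n(Y_i)$ from above and deduce the main theorem. Let $\cB$, $X$ and $r$ be as in Proposition \ref{action}. For each $m\in\ZZ$, choose an object $X_m\in\cB$ representing the $m$-th power of $X$ in $\underline{\cB}$, with $X_0=\one$. Choose also isomorphisms
$$\phi_{m,n}:X_{m+n}\to X_m\otimes X_n\quad\textrm{in}\ \underline{\cB}.$$
By (\ref{scalar}), the two resulting isomorphisms from $X_{l+m+n}$ to $X_l\otimes X_m\otimes X_n$ differ by a scalar. These scalars form a $3$-cocycle on $\ZZ$. Since $H^3(\ZZ,\kk^\times)=0$, we may rescale the $\phi_{m,n}$ so that the scalars are all equal to $1$.

For $M\in\cM$, we then have an associative graded algebra
$$\Gamma(M)=\bigoplus_{m\in\ZZ}\sHom(X_m\otimes M,M),$$
where the product of $y$ of degree $m$ and $y'$ of degree $n$ is
$$yy'=y\circ(\id\otimes y')\circ(\phi_{m,n}\otimes\id).$$

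\begin{lem}\label{perm}
There is a constant $\kappa$, depending only on $M$, with the following property. For any $N\geq1$ and any homogeneous $y_1,\cdots,y_N\in\Gamma(M)$, the products $y_{w(1)}\cdots y_{w(N)}$, $w\in S_N$, span a space of dimension at most $\kappa^N$.
\end{lem}
\pf Let $A$ and $e$ be as in Proposition \ref{action} (2). Define $e_N:A^{\otimes N}\otimes M\to M$ by $e_1=e$ and $e_N=e\circ(\id_A\otimes e_{N-1})$. Let $m_i$ be the degree of $y_i$, and put $Z_i=X_{m_i}$ and $m=\sum_im_i$. Each $y_i$ is represented by a morphism $e\circ(f_i\otimes\id)$, with $f_i:Z_i\to A$ in $\cB$. Hence
$$y_{w(1)}\cdots y_{w(N)}=e_N\circ(f_{w(1)}\otimes\cdots\otimes f_{w(N)}\otimes\id)\circ(\psi_w\otimes\id),$$
where $\psi_w:X_m\to Z_{w(1)}\otimes\cdots\otimes Z_{w(N)}$ is an isomorphism in $\underline{\cB}$.

Choose a braid on $N$ strands which induces an isomorphism
$$b_Z:Z_1\otimes\cdots\otimes Z_N\to Z_{w(1)}\otimes\cdots\otimes Z_{w(N)},$$
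and let $b_A$ be the automorphism of $A^{\otimes N}$ induced by the same braid. By the naturality of the braiding,
$$(f_{w(1)}\otimes\cdots\otimes f_{w(N)})\circ b_Z=b_A\circ(f_1\otimes\cdots\otimes f_N).$$
By (\ref{scalar}), $\psi_w$ is a scalar multiple of $b_Z\circ\psi_1$ in $\underline{\cB}$, where $\psi_1$ corresponds to the identity permutation. So $y_{w(1)}\cdots y_{w(N)}$ is a scalar multiple of the image of $e_N\circ(b_A\otimes\id)$ under the linear map
$$\Hom_{\cM}(A^{\otimes N}\otimes M,M)\to\Gamma(M),\quad
h\mapsto h\circ(f_1\otimes\cdots\otimes f_N\otimes\id)\circ(\psi_1\otimes\id).$$
This map does not depend on $w$. Its source is isomorphic to $\Hom_{\cB}(A^{\otimes N},A)$, which has dimension at most $\ell(A^{\otimes N})\ell(A)$. As $\cB$ has moderate growth, this is at most $\kappa^N$ for a suitable $\kappa$. \epf

\begin{lem}\label{growth}
Let $W$ be a finite dimensional graded subspace of $\Gamma(M)$ containing the identity. Then $\lim_{n\to\infty}(\dim W^n)^{1/n}\leq1$.
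\end{lem}
\pf The sequence $\dim W^n$ is submultiplicative, so the limit $\gamma$ exists. Fix $n$, and choose a homogeneous basis $y_1,\cdots,y_d$ of $W^n$. The space $W^{nN}$ is spanned by the words of length $N$ in the $y_i$. Group together the words that are reorderings of one another. There are at most $(N+1)^d$ groups, and each spans a space of dimension at most $\kappa^N$ by Lemma \ref{perm}. Hence
$$\dim W^{nN}\leq(N+1)^d\kappa^N.$$
Taking $N$-th roots and letting $N\to\infty$, we get $\gamma^n\leq\kappa$. Since $\kappa$ does not depend on $n$, it follows that $\gamma\leq1$. \epf

We now return to the notation of Section 3.

\begin{prop}\label{radius}
For every finite union $\cO$ of $\tau$-orbits in $\Theta$, we have $\lambda(\cO)\leq2$.
\end{prop}
\pf Suppose first that $\Theta$ contains a $\tau$-periodic object. Here we argue as in \cite{HPR}. A power of $\tau$ that fixes a vertex permutes its finitely many neighbours. Since $\Theta$ is connected, all its objects are periodic. Choose $m\geq1$ such that $\tau^mY_i\cong Y_i$ for all $i$, and put $d_i=\sum_{n=0}^{m-1}\ell(\tau^nY_i)>0$. Comparing the lengths in the almost split sequences ending in the $\tau^nY_i$, we get $\sum_ja_{ij}d_j\leq2d_i$. Hence $\lambda(\cO)\leq2$.

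Suppose now that $\Theta$ has no periodic object, and let
$$M=\bigoplus_{i=1}^s\bigoplus_{j=0}^{r-1}\tau^jY_i.$$
By Proposition \ref{action} (3), the autoequivalence $X_m\otimes-$ of $\underline{\cM}$ acts on isomorphism classes as $\tau^{rm}$. So it preserves $\cO$ and the ideal $I$, and induces an autoequivalence of $\cA$. It follows that
$$\overline\Gamma=\bigoplus_{m\in\ZZ}\cA(X_m\otimes M,M)$$
is a quotient algebra of $\Gamma(M)$, and that $\overline J=\bigoplus_mJ(X_m\otimes M,M)$ is an ideal of $\overline\Gamma$.

Each object of $\cO$ occurs exactly once among the indecomposable summands of the objects $X_m\otimes M$, $m\in\ZZ$. In particular, a composite $X_m\otimes M\to U\to M$ in $\cA$ is a sum of composites through objects $X_l\otimes M$, with factors in the same powers of $J$. Moreover, up to the isomorphism $\phi_{l,m-l}$, every morphism from $X_m\otimes M$ to $X_l\otimes M$ is obtained by applying $X_l\otimes-$ to an element of $\overline\Gamma$ in the same power of $J$. Therefore,
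$$\overline J{}^{\,n}=\bigoplus_{m\in\ZZ}J^n(X_m\otimes M,M)\quad\textrm{and}\quad
\dim\overline\Gamma/\overline J{}^{\,n}=c_n(M).$$

By Lemma \ref{rec}, $c_2(M)$ is finite. So there is a finite dimensional graded subspace $W$ of $\Gamma(M)$, containing the identity, whose image $\overline W$ satisfies $\overline\Gamma=\overline W+\overline J{}^{\,2}$. Then $\overline J=(\overline W\cap\overline J)+\overline J{}^{\,2}$, and so $\overline J{}^{\,j}\subseteq\overline W{}^{\,j}+\overline J{}^{\,j+1}$ for all $j\geq1$. This gives $\overline\Gamma=\overline W{}^{\,n}+\overline J{}^{\,n}$ for all $n\geq1$. Consequently,
$$\sum_{i=1}^sc_n(Y_i)\leq c_n(M)\leq\dim W^n.$$
If $\lambda(\cO)>2$, then Proposition \ref{lower} yields $\dim W^n\geq q^{n-1}$ with $q>1$. This contradicts Lemma \ref{growth}. \epf

We recall the definition of the tree class. Since $\kk$ is algebraically closed, an arrow $U\to Y$ of $\Theta$ has valuation $(t,t)$, where $t$ is the multiplicity of $U$ in $E(Y)$. By Riedtmann's theorem \cite{Ri}, \cite[Section 4.15]{Be}, there are a tree $T$ with edge multiplicities $t_{uv}$ and a covering $\pi:\ZZ T\to\Theta$. Thus $\pi$ commutes with $\tau$, and maps the direct predecessors of each vertex $x$ bijectively onto those of $\pi(x)$, preserving multiplicities. The tree $T$ is the \emph{tree class} of $\Theta$.

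\begin{theo}\label{main}
Let $\cM$ be an exact module category over a finite tensor category, or a braided tensor category of moderate growth with enough projectives. Then the tree class of each component of the stable Auslander-Reiten quiver of $\cM$ belongs to the list {\rm(\ref{list})}.
\end{theo}
\pf Let $T$ be the tree class of $\Theta$, and let $T'$ be a finite subtree. The vertices of $T$ are the $\tau$-orbits of $\ZZ T$, so $\pi$ assigns to each vertex $u$ a $\tau$-orbit of $\Theta$. Let $\cO$ be the union of the orbits assigned to the vertices of $T'$, and let $p(u)\in\{1,\cdots,s\}$ be the index of the orbit assigned to $u\in T'$. Since $\pi$ is a covering,
$$\sum_{v\in T',\ p(v)=j}t_{uv}\leq a_{p(u),j},\quad\textrm{for}\ u\in T',\ 1\leq j\leq s.$$
By induction on $n$, the sum of row $u$ in the $n$-th power of $(t_{uv})_{u,v\in T'}$ is at most the sum of row $p(u)$ in the $n$-th power of $(a_{ij})$. Hence $T'$ has spectral radius at most $\lambda(\cO)$, which is at most $2$ by Proposition \ref{radius}.

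The finite connected graphs of spectral radius at most $2$ are the Dynkin and the Euclidean diagrams, and the radius equals $2$ precisely for the latter, see \cite[Section 1.4]{GHJ}. This proves the theorem when $T$ is finite.

Suppose that $T$ is infinite. Enlarging a finite connected graph increases its spectral radius strictly, so $T$ contains no Euclidean diagram. Hence $T$ has no multiple edge and at most one branch vertex, which has degree three. If there is no branch vertex, then $T$ is $A_\infty$ or $A_\infty^\infty$. Otherwise, one of the three arms is infinite. Since $T$ does not contain $\widetilde E_8$, the other two arms have length one. Thus $T=D_\infty$. \epf

\begin{cor}\label{hopf}
Let $R$ be a finite dimensional Hopf or quasi-Hopf algebra, or a left coideal subalgebra of a finite dimensional Hopf algebra. Then:
\begin{enumerate}
\item[(1)] The tree class of each stable Auslander-Reiten component of $R$ belongs to the list {\rm(\ref{list})}.
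\item[(2)] The middle term of an almost split sequence of $R$-modules has at most four non-projective indecomposable summands.
\item[(3)] If $P$ is a non-simple indecomposable projective $R$-module, then its heart $\rad P/\soc P$ has at most four indecomposable summands.
\end{enumerate}
\end{cor}
\pf The modules over a Hopf or quasi-Hopf algebra form a finite tensor category, which is exact over itself. If $R$ is a left coideal subalgebra of $H$, then $R$-mod is an exact module category over $H$-mod, by Skryabin's freeness theorem \cite{Sk}, see \cite{AM}. So (1) follows from Theorem \ref{main}. Part (2) holds because every vertex of a tree in (\ref{list}) has degree at most four, counted with multiplicity. Part (3) follows by applying (2) to the almost split sequence
\begin{equation}\label{heart}
0\to\rad P\to P\oplus\rad P/\soc P\to P/\soc P\to0
\end{equation}
of \cite[Proposition 5.5, ChV]{ARS}. \epf

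\begin{rem}
A finite dimensional braided Hopf algebra $R$ in the category of Yetter-Drinfeld modules over a finite dimensional Hopf algebra $H_0$ is a left coideal subalgebra of the bosonization $R\#H_0$. Hence Corollary \ref{hopf} applies to all finite dimensional Nichols algebras over finite groups, in any characteristic.
\end{rem}

\section{\bf Realizations of the tree classes}

In this section, we show that every tree in (\ref{list}) occurs for a category of type (I). The trees $A_n$ arise from the Hopf algebras of rank one, as one sees from \cite[Proposition 3.6]{WLZ}. The trees $A_\infty$ and $D_\infty$ arise from group algebras, for instance of $C_3\times C_3$ in characteristic $3$ and of a semidihedral $2$-group in characteristic $2$, see \cite{We} and \cite[Section 4.17]{Be}. For the remaining trees we take $\kk=\mathbb{C}$, and use a familiar quantum exterior algebra.

Let $\cV$ be a braided fusion category, and let $V$ be an object such that $V\otimes V=L\oplus V'$, where $L$ is invertible and the braiding is $-1$ on $V'$. Then $V'$ is primitive in the tensor algebra $T(V)$, so $\Lambda=T(V)/(V')$ is a graded Hopf algebra in $\cV$. Assume that its degree three part is zero, so that
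$$\Lambda=\one\oplus V\oplus L.$$
The $\Lambda$-modules in $\cV$ form a finite tensor category $\cC$. Let $\cN$ be a finite semisimple module category over $\cV$, and let $\cM$ be the category of $\Lambda$-modules in $\cN$. The comultiplication of $\Lambda$ and the braiding make $\cM$ a module category over $\cC$. The simple objects of $\cM$ are those of $\cN$, with the trivial action.

\begin{lem}\label{ext}
The $\cC$-module category $\cM$ is exact. For each simple object $S$ and each $j\in\ZZ$, we have $\tau\Omega^jS\cong\Omega^{j+2}(L^{-1}\otimes S)$, and the non-projective part of $E(\Omega^jS)$ is $\Omega^{j+1}(V\otimes L^{-1}\otimes S)$.
\end{lem}
\pf Let $U\in\cV$ and $N\in\cM$. The unit of $\Lambda$ induces a morphism from the free module on $U\otimes N$ to the tensor product $(\Lambda\otimes U)\otimes N$. It is unitriangular with respect to the grading of $\Lambda$, hence an isomorphism. Since free modules are projective, $\cM$ is exact.

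The projective cover of $S$ is $P=S\oplus(V\otimes S)\oplus(L\otimes S)$. It is injective, so its socle is simple and equals $L\otimes S$. Thus
$$\rad P=\Omega S,\quad\rad P/\soc P=V\otimes S,\quad P/\soc P=\Omega^{-1}(L\otimes S).$$
Now replace $S$ by $L^{-1}\otimes S$ in (\ref{heart}), and apply $\Omega^{j+1}$, which induces an automorphism of the stable Auslander-Reiten quiver. \epf

Thus, as in \cite{WLZ}, the terms of these almost split sequences are obtained, up to projectives, by tensoring with the terms of the one ending in the unit object.

\begin{exa}\label{mckay}
Let $G$ be a finite subgroup of $SL_2(\mathbb{C})$ containing $-1$. Let $\cV=\cN$ be the category of $G$-modules, with the super symmetry for which $-1$ gives the parity, and let $V=\mathbb{C}^2$. Then $L=\one$, $V'=S^2V$, and $\Lambda$ is the exterior algebra of $V$. So $\cM$ is the module category of the Hopf algebra $\Lambda\rtimes\mathbb{C}G$.

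Let $\Delta$ be the McKay graph of $G$, which is bipartite. We regard $\ZZ\Delta$ as the set of pairs $(j,S)$, where $S$ is a vertex of $\Delta$ and the integer $j$ has the parity of $S$. Its translation is $(j,S)\mapsto(j+2,S)$. By Lemma \ref{ext}, the map $(j,S)\mapsto\Omega^jS$ is a covering from $\ZZ\Delta$ onto a stable component. As $G$ varies, we obtain the tree classes $\widetilde A_{12}$, $\widetilde D_n$, $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$. If $G$ is cyclic of order at least four, then $\Delta$ is a cycle and the tree class is $A_\infty^\infty$.
\end{exa}

\begin{exa}\label{ade}
Let $\Delta$ be a simply laced Dynkin diagram with Coxeter number $h\geq4$. Let $\cV_0$ be the braided fusion category of $\mathfrak{sl}_2$ at level $h-2$, with fundamental object $V_1$. By \cite{Os}, there is a semisimple $\cV_0$-module category $\cN_0$ on which $V_1$ acts with fusion graph $\Delta$.

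We have $V_1\otimes V_1=\one\oplus V_2$, and the braiding acts on $V_2$ by a root of unity $\zeta$. Let $\cP$ be the pointed braided fusion category generated by an object $\chi$ with self-braiding $-\zeta^{-1}$, defined by a bicharacter of a finite cyclic group. Put
$$\cV=\cV_0\boxtimes\cP,\quad\cN=\cN_0\boxtimes\cP,\quad V=V_1\boxtimes\chi.$$
Then $L=\one\boxtimes\chi^2$, and the braiding is $-1$ on $V'=V_2\boxtimes\chi^2$.

Let $p_1$ and $p_2$ be the projections of $V^{\otimes3}$ onto $L\otimes V$ and $V\otimes L$. They satisfy the Temperley-Lieb relation $p_1p_2p_1=d^{-2}p_1$, where $d=2\cos(\pi/h)>1$. The quotient map $\varpi$ from $V^{\otimes3}$ to the degree three part of $\Lambda$ satisfies $\varpi=\varpi p_1=\varpi p_2$. Hence $\varpi=d^{-2}\varpi$, and so $\varpi=0$.

By Lemma \ref{ext}, the map $(j,S)\mapsto\Omega^j(S\boxtimes\chi^{-j})$ is a covering from $\ZZ\Delta$ onto a stable component of $\cM$. This component has tree class $\Delta$.
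\end{exa}

Together with Theorem \ref{main}, these examples give the following.

\begin{theo}
A tree is the tree class of a stable Auslander-Reiten component of an exact module category over a finite tensor category, over some algebraically closed field, if and only if it belongs to the list {\rm(\ref{list})}. \epf
\end{theo}

Some finiteness hypothesis is needed in Theorem \ref{main}. Gurevich \cite{Gu} constructed braided Hopf algebras $\kk\oplus V\oplus\kk$ that are local and self-injective, with $\dim V=d$ for any $d\geq3$. By (\ref{heart}), the tree class of the component of the trivial module has an edge of multiplicity $d$. Hence such an algebra is not Morita equivalent to a block of any algebra in Corollary \ref{hopf}. We do not know whether Theorem \ref{main} extends to the comodules over every Hopf algebra with a non-zero integral, without a braiding.

\end{document}
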